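\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Gtl}{Gtl}
\DeclareMathOperator{\relFuk}{relFuk}
\DeclareMathOperator{\Band}{Band}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Abou}{Abou}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\CF}{CF}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pre}{\mathrm{pre}}
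\newcommand{\htensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\title{The Entire Relative Fukaya Category via Gentle Algebras of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Kreeke showed that the deformed gentle algebra of a geometrically consistent dimer computes the transversal products between zigzag curves in the relative Fukaya category. We prove the comparison for the entire category. For every punctured surface and every full arc system without monogons and digons, the band objects over the deformed gentle algebra form a relative Fukaya category. This covers immersed curves with local systems, including the curves which acquire curvature. It extends to arcs, to orbifold deformations and, over the Novikov field, to non-exact curves. On curves with scalar curvature, we show that every reasonable way of defining the non-transversal products gives an equivalent category.

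The method is to enlarge the arc system to a graph which contains the curves. The disk counts of the Fukaya category then appear directly among the products of twisted complexes.
\end{abstract}

\tableofcontents

\section{Introduction}
The relative Fukaya category of a punctured surface $(S,M)$ counts immersed disks between curves, weighted by the punctures they cover \cite{Se1}. The deformed gentle algebra $\Gtl_q\cA$ of Bocklandt and van de Kreeke \cite{BK} does the same for a finite system $\cA$ of arcs. One expects the small category to control the large one:
\[
\begin{array}{c}\textbf{Curves}\\ \text{in }\relFuk(S,M)\end{array}
\qquad\longleftrightarrow\qquad
\begin{array}{c}\textbf{Band objects}\\ \text{in }\Tw\Gtl_q\cA\end{array}
\]
The main theorem of van de Kreeke \cite[\S9.6]{K1} confirms this for the finitely many zigzag curves of a geometrically consistent dimer, on sequences of pairwise distinct curves. An appendix to that paper treats one family of sphere dimers. Van de Kreeke proposes the band objects as a candidate for the whole relative Fukaya category. In this paper, we prove that the candidate is correct.

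\subsection*{Results}
The following is an informal summary of Theorem~\ref{th:main}, Corollary~\ref{cor:minimal} and Theorem~\ref{th:unique}.

\paragraph*{All curves on all surfaces}
Let $\cA$ be a full arc system without monogons and digons on any punctured surface. We construct a curved $A_\infty$-category whose objects are all exact unobstructed curves in $S\setminus M$ with local systems. On every transversal sequence its products are exactly the weighted disk counts, with Abouzaid's signs. It has a quasi-fully faithful functor to $\Tw\Gtl_q\cA$ which sends each curve to its band object. The curves need not be in minimal position, and they may be contractible or bound teardrops in the closed surface $S$.

\paragraph*{Minimal models}
For curves whose lifts meet at most once, the category is a minimal model of the band objects. The zigzag curves of any dimer have this property. We therefore recover the main theorem of \cite{K1} without its consistency hypothesis.

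\paragraph*{The wrapped category}
The comparison extends to immersed arcs between punctures. We place all curves and arcs in one category, defined without reference to $\cA$, and prove that $\Gtl_q\cA$ generates it.

\paragraph*{Orbifold weights and non-exact curves}
The same statements hold for the orbigon deformations $\Gtl_r\cA$ of \cite{BK}, where disks may branch over the punctures. Over the Novikov field they hold without exactness. Both extensions are raised as open directions in \cite{K1}.

\paragraph*{Independence of the model}
Consider curves whose curvature is a multiple of the identity, such as embedded curves with spin structures. Take any strictly unital extension of the disk counts to non-transversal sequences which has the correct curvature and identifies curves with their small perturbations. We show that it embeds into $\Tw\Gtl_q\cA$ as well.

\subsection*{The method}
A band object approximates a curve by arcs of $\cA$. In that presentation a smooth disk is broken into many discrete disks, which have to be reassembled from Kadeishvili trees. We avoid this by adapting the arcs to the curves.

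\paragraph*{Step 1} We choose a graph which contains the arcs and the curves. Its additional vertices are treated as punctures of weight $1$. A curve becomes the sum of its edges, with both angles at every vertex as twisted differential.

\paragraph*{Step 2} An intersection point is represented by a signed sum of two opposite quadrants. A smooth disk gives exactly two terms in the product of twisted complexes, and these add up to its output corner.

\paragraph*{Step 3} We show that each curve is isomorphic to its band object modulo the deformation parameters. This is a finite computation in an annulus. A formal argument then transports the deformed structure.

\subsection*{Structure of the paper}
Sections~\ref{sec:ainfty} and \ref{sec:fukaya} contain preliminaries. Section~\ref{sec:graphs} carries out Step 1, Section~\ref{sec:walks} Step 2 and Section~\ref{sec:bands} Step 3. The main results are proved in Section~\ref{sec:main}. Appendix~\ref{sec:discussion} discusses earlier work and the limits of the results.

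\subsection*{Conventions}
We work over a field $K$, with $\mathbb Z/2$-gradings, and write $\|a\|=|a|-1$. The base $B$ is a complete local Noetherian $K$-algebra with maximal ideal $\m$ and residue field $K$.

The surface $S$ is closed, connected, oriented and real analytic. The set $M$ of punctures is finite and non-empty, with $|M|\ge3$ if $S$ is a sphere. We put $\Sigma=S\setminus M$, denote its universal cover by $\tilde\Sigma$, and fix a positive area form $d\theta$ on $\Sigma$. All paths are piecewise analytic, so that finitely many of them always form a finite graph. The arc system $\cA$ has vertex set $M$ and cuts $S$ into polygons with at least three corners. This is a full arc system with [NMD] in the language of \cite{K1}.

A \textbf{deformation parameter} $r$ consists of elements $r_{m,j}\in\m$ for $m\in M$ and $j\ge1$, which tend to zero as $j\to\infty$. The standard deformation $\Gtl_q\cA$ is the case $B=K\llbracket q_m: m\in M\rrbracket$, $r_{m,1}=q_m$ and $r_{m,j}=0$ for $j\geq2$. Omitting the subscript $r$ from a category means reducing it modulo $\m$.

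\section{Preliminaries on $A_\infty$-categories}\label{sec:ainfty}
In this section, we fix the language of curved deformations and prove two standard lemmas in the form we need. See \cite{K2} for background.

\subsection{Deformations}
A \textbf{deformation} $\cC_r$ of an $A_\infty$-category $\cC$ has the objects of $\cC$ and hom spaces $B\htensor\Hom_\cC(X,Y)$. Its $B$-multilinear products $\mu^k$, $k\ge0$, reduce to those of $\cC$ and satisfy
\begin{equation}\label{eq:relations}
\sum_{0\le j\le i\le k}(-1)^{\|a_1\|+\dots+\|a_j\|}\mu(a_k,\dots,\mu(a_i,\dots,a_{j+1}),a_j,\dots,a_1)=0.
\end{equation}
Functors of deformations may have an infinitesimal component $F^0$. A functor is \textbf{strict} if only $F^1$ is nonzero. It is quasi-fully faithful, a quasi-equivalence or a quasi-isomorphism if its reduction is. Objects are called \textbf{isomorphic} if they are isomorphic in the cohomology category $\HH\cC$. A \textbf{minimal model} of $\cC_r$ is a deformation with $\mu^1\equiv0$ modulo $\m$, together with a quasi-isomorphism to $\cC_r$.

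Given finite sums of objects with odd endomorphisms $\delta$, the \textbf{twisted products} are
\begin{equation}\label{eq:twisted}
\mu^k(x_k,\dots,x_1)=\sum\mu(\delta,\dots,\delta,x_k,\delta,\dots,\delta,x_1,\delta,\dots,\delta),\qquad k\ge0.
\end{equation}
They satisfy \eqref{eq:relations} whenever the sums converge. No equation on $\delta$ is needed, because curvature is allowed. Applying \eqref{eq:twisted} to the twisted complexes of $\cC$ defines the deformation $\Tw\cC_r$.

\subsection{Transfer and inversion}
The first lemma is homotopy transfer \cite{KS,FOOO}. Recall that over a field a quasi-isomorphic subcomplex has an acyclic complement.

\begin{lemma}\label{lem:transfer}
Decompose every hom complex of $\cC$ into subcomplexes $H\oplus N$ with $N$ acyclic, and let $p$ be the projection to $H$. Then there is a deformation $\cH_r$ with hom spaces $B\htensor H$ and a quasi-isomorphism $F:\cH_r\to\cC_r$ such that
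\[
pF^1=\id,\qquad pF^k=0\ \ (k\neq1),\qquad \mu_{\cH}=\sum p\,\mu(F,\dots,F).
\]
If $\cC_r$ is strictly unital and the units lie in $H$, then $\cH_r$ is strictly unital.

Suppose that all curvatures lie in $B\htensor H$. Let $x_1,\dots,x_k$ be composable elements of $H$ such that the product of every consecutive subsequence lies in $B\htensor H$. Then $\mu_\cH(x_k,\dots,x_1)=\mu(x_k,\dots,x_1)$.
\end{lemma}
\begin{proof}
Let $d$ be the differential of $\cC$, let $\nu=\mu-d$, and let $i$ be the inclusion of $H$. Choose $h$, zero on $H$ and with values in $N$, such that $dh+hd=ip-\id$ and $h^2=0$. The equation
\[
F=i+\sum h\nu(F,\dots,F)
\]
has a unique solution, by induction on the $\m$-adic order and the arity. Let $E=\sum\mu(F,\dots,F)-\sum\pm F(\dots,\mu_\cH,\dots)$ be the defect of the functor relations. The equations for $h$ and \eqref{eq:relations} give $E=\sum\pm h\nu(F,\dots,E,\dots,F)$, so $E=0$ by the same induction. Since $pF$ is the identity, $\mu_\cH$ then satisfies \eqref{eq:relations}. Unitality follows inductively from $hi=ph=h^2=0$.

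Under the last hypothesis $h$ kills all products which occur. The recursion gives $F^0=0$, $F^1(x_j)=x_j$, and $F=0$ on longer consecutive subsequences. The claim follows.
\end{proof}

\begin{lemma}\label{lem:invert}
Let $\Phi:\cC_r\to\cD_r$ be a strict quasi-equivalence. For each $X\in\cD$ choose $X'\in\cC$ with $\Phi X'\cong X$. Then there is a quasi-equivalence $\cD_r\to\cC_r$ which sends $X$ to $X'$.
\end{lemma}
\begin{proof}
Choose closed morphisms $u_X:X\to\Phi X'$ in $\cD$ which represent isomorphisms. Between the objects $\Cone(u_X)$ of $\Tw\cD_r$, consider the morphisms without a component $\Phi X'\to Y$. They are closed under all products, and the two diagonal parts define strict functors. Pulling back one diagonal part along $\Phi$ gives a deformation $\cE_r$ with
\[
\Hom_\cE(X,Y)=\Hom_\cD(X,Y)\oplus\Hom_\cC(X',Y')\oplus\Hom_\cD(X,\Phi Y')[-1]
\]
and strict projections $p_1:\cE_r\to\cD_r$ and $p_2:\cE_r\to\cC_r$. Modulo $\m$, both kernels are shifted cones of quasi-isomorphisms and hence acyclic.

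Apply Lemma~\ref{lem:transfer} with $N=\ker p_1$. Since $p_1$ is strict and $p_1F$ is the identity, the transferred deformation is $\cD_r$. The desired functor is $p_2F$.
\end{proof}

\section{Preliminaries on Fukaya categories}\label{sec:fukaya}
In this section, we set up the disk counts of the relative Fukaya category. We follow \cite{Ab} and \cite[\S4]{K1}, adding local systems and branch points.

\subsection{Curves and disks}
\begin{definition}\label{def:curve}
A \textbf{curve} $L$ is an oriented analytic immersion $S^1\to\Sigma$ with a finite-dimensional local system $V$, such that
\begin{enumerate}
\item the lifts of $L$ to $\tilde\Sigma$ are embedded lines,
\item $\int_L\theta=0$.
\end{enumerate}
We write $\rho$ for the holonomy of $V$. In the \textbf{Novikov setting}, $K$ is a Novikov field with variable $T$, and we replace (2) by the condition that $T^{\int_L\theta}\rho$ is unitary, that is, invertible over the valuation ring in some basis.
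\end{definition}

Condition (1) says that $L$ is unobstructed in $\Sigma$ \cite[\S2]{Ab}. A spin structure in the sense of \cite{K1} is a local system of rank one with transport $-1$ at each star. In the Novikov setting, any unobstructed immersion with a unitary local system becomes a curve after twisting by the transport $T^{-\int\theta}$. By Stokes' theorem this twist produces the usual weight $T^{\area}$, up to a rescaling of the puncture weights. Everything below holds in both settings.

\begin{definition}
A \textbf{disk} $D$ is an orientation-preserving map to $S$ from a closed disk with finitely many boundary corners, up to reparametrization. It is a local embedding away from the corners and the preimages of $M$. At a corner it sweeps out a non-empty angle, which may exceed a full turn. At an interior point over $m\in M$ it has the form $z\mapsto z^j$ with $j\ge1$. Its \textbf{weight} $r_D$ is the product of the elements $r_{m,j}$ over all these interior points. We always read the boundary clockwise.
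\end{definition}

For the standard deformation only immersed disks have nonzero weight, and $r_D$ is the product of the punctures covered.

\begin{lemma}\label{lem:tree}
If $r_D\notin\m$ and $\partial D$ avoids $M$, then $D$ lifts to $\tilde\Sigma$, and the boundary of the lift is not contained in a tree.
\end{lemma}
\begin{proof}
The disk avoids $M$, so it lifts. Its boundary has positive winding number around a generic point in its image. A loop in a tree has winding number zero around every point off the tree.
\end{proof}

\subsection{The relative Fukaya pre-category}
A sequence $L_0,\dots,L_N$ is \textbf{transversal} if, at every point of $\Sigma$ which lies on two of its members, the members have exactly two branches in total and these branches cross.

At a crossing $p$ of $L_0$ and $L_1$, two opposite quadrants lead counterclockwise from $L_0$ to $L_1$. We call $p:L_0\to L_1$ \textbf{even} if the two sides of such a quadrant both point towards $p$ or both point away from $p$. Otherwise it is \textbf{odd}. Put
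\[
\CF(L_0,L_1)=\bigoplus_p\,p\otimes\Hom(V_0|_p,V_1|_p).
\]
For a transversal sequence and crossings $p_i:L_{i-1}\to L_i$ and $p:L_0\to L_N$, let $\mathcal M(p_1,\dots,p_N,p)$ be the set of disks whose boundary starts at $p$ and runs along $L_0,\dots,L_N$ with corners $p_1,\dots,p_N,p$. Each corner must occupy a single quadrant. The \textbf{Abouzaid sign} $\Abou(D)$ counts the odd inputs $p_i$ for which $L_i$ is oriented counterclockwise along $D$, plus one if $p$ is odd and $L_N$ is oriented counterclockwise.

\begin{definition}
The \textbf{relative Fukaya pre-category} $\relFuk^\pre_r(S,M)$ consists of the curves, the spaces $B\htensor\CF$ for transversal pairs, and the following operations on transversal sequences with $N\geq1$:
\begin{equation}\label{eq:count}
\mu^N(p_N\otimes\varphi_N,\dots,p_1\otimes\varphi_1)=\sum_p\ \sum_{D\in\mathcal M(p_1,\dots,p_N,p)}(-1)^{\Abou(D)}\,r_D\;p\otimes\hol_D.
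\end{equation}
Here $\hol_D$ is the composite of the maps $\varphi_i$ and the parallel transports along $\partial D$.
\end{definition}

\begin{remark}
For the standard deformation and spin structures, these are the operations of \cite[\S4.3]{K1}, with the parities used for zigzag curves in \cite[\S4.5]{K1}. Our transversality also excludes the non-generic case where a double point of one curve lies on another curve. Convergence of \eqref{eq:count} is proved in Section~\ref{sec:walks}. We do not assume any relations among these operations. If a curve bounds a teardrop in $S$, the correct relations involve its curvature and leave the transversal sequences.
\end{remark}

\section{Gentle algebras of graphs}\label{sec:graphs}
In this section, we extend the deformed gentle algebra from arc systems to graphs whose vertices need not be punctures. The main point is that subdividing an edge defines a strict functor.

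\subsection{Angles and products}
Let $G\subset S$ be a finite graph whose vertex set contains $M$. For a vertex $v\notin M$, put $r_{v,1}=1$ and $r_{v,j}=0$ for $j\ge2$.

The objects of $\Gtl_rG$ are the edges of $G$, each with both orientations. An \textbf{angle} $X\to Y$ is a counterclockwise rotation around a vertex from a half-edge of $X$ to a half-edge of $Y$. It may be empty or contain several full turns. It is even if both edges point towards the vertex or both point away, and odd otherwise. The angles form a basis of $\Hom(X,Y)$, with one identification. If $X$ and $Y$ have the same underlying edge, the empty angles at its two ends are equal when they are even, and negatives of each other when they are odd. We write $\beta\alpha$ for concatenation. It vanishes for non-empty angles which do not meet in the same half-edge.

A \textbf{discrete disk} is a disk each of whose sides is a single edge. We number its corner angles $\alpha_1,\dots,\alpha_k$ clockwise, and the numbering is part of the datum.

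\begin{definition}\label{def:gtl}
Let $a_i:X_{i-1}\to X_i$ be angles. The product $\mu^k(a_k,\dots,a_1)$ is the sum of the following terms.
\begin{itemize}
\item For $k=0$, the \textbf{curvature} $\sum_jr_{v,j}\ell^j$ at each end $v$ of $X_0$, where $\ell$ is the full turn at that end.
\item For $k=2$, the \textbf{concatenation term} $(-1)^{|a_1|}a_2a_1$.
\item For $k\ge1$ and every discrete disk $D$, the \textbf{disk terms}
\begin{align*}
r_D\,\beta\quad&\text{if }(a_k,\dots,a_1)=(\beta\alpha_k,\alpha_{k-1},\dots,\alpha_1),\\
(-1)^{|\gamma|}r_D\,\gamma\quad&\text{if }(a_k,\dots,a_1)=(\alpha_k,\dots,\alpha_2,\alpha_1\gamma)\text{ with $\gamma$ non-empty}.
\end{align*}
\end{itemize}
As in \cite{K1}, a term of the second row is \textbf{first-out}. A term of the first row is \textbf{all-in} if $\beta$ is empty and \textbf{final-out} otherwise. The entry $\alpha_1\gamma$ of a first-out term, or $\beta\alpha_k$ of a final-out term, is its \textbf{outer entry}.
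\end{definition}

Disk terms have no empty entries, so the even empty angles are strict units. For $G=\cA$, with one orientation for each arc, the definition gives $\Gtl_r\cA$. For general $G$ the curvature is not infinitesimal.

Let $U$ be a union of small disks around the punctures, and let $\area(D)$ be the area of the part of $D$ outside $U$.

\begin{lemma}\label{lem:area}
Fix $n\ge1$. Consider the discrete disks with $r_D\notin\m^n$ whose corners at punctures are bounded in number and size. For these disks,
\[
\area(D)=-\int_{\partial D\setminus U}\theta+O(1).
\]
Only finitely many of them have area below a given bound.
\end{lemma}
\begin{proof}
Fewer than $n$ interior points lie over $M$. Their branching orders are bounded, because $r_{m,j}\to0$. Hence the part of $D$ over $\partial U$ has bounded length, and Stokes' theorem gives the formula. Next, fix a triangulation containing $G$. Every triangle has positive area outside $U$. A disk of bounded area is therefore glued from a bounded number of triangles, which can be done in finitely many ways.
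\end{proof}

In particular, each product in Definition~\ref{def:gtl} is a finite sum modulo $\m^n$.

\subsection{Paths and subdivision}
Consider an open or closed edge path in $G$ which does not backtrack and has no punctures among its inner vertices. Give it a local system $V$. We associate with it the sum $X=\bigoplus e_i\otimes V(e_i)$, with one summand for each traversal of an edge, oriented along the path. Each \textbf{passage} through an inner vertex determines two odd angles, each shorter than a full turn. The angle $u_+$ leads from the incoming half-edge to the outgoing one, and $u_-$ leads back. With $P$ the transport across the passage, we put
\begin{equation}\label{eq:delta}
\delta=\sum_{\text{passages}}\big(u_+\otimes P+u_-\otimes P^{-1}\big).
\end{equation}
Two facts about the twisted products will be used throughout.
\begin{enumerate}
\item[(a)] The concatenations $u_+u_-$ and $u_-u_+$ are full turns. Hence the concatenation terms of $\mu^2(\delta,\delta)$ cancel the curvature at every passage.
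\item[(b)] Consecutive entries of a disk term lie at opposite ends of one summand. Hence consecutive $\delta$-entries mean that the boundary of the disk runs along the path without turning back.
\end{enumerate}

Now let $G'$ be a \textbf{refinement} of $G$, that is, a graph which contains $G$ and its vertices. An oriented edge $e$ of $G$ is a path in $G'$ and defines a pair $\Phi(e)=(X,\delta)$. Let $\Phi$ send a non-empty angle to the same angle in $G'$. Let it send the empty angle at an end of $e$ to the sum, over all pieces of $e$, of the empty angles at the ends facing the same way.

\begin{lemma}\label{lem:subdivision}
We have $\mu^k(\Phi a_k,\dots,\Phi a_1)=\Phi\mu^k(a_k,\dots,a_1)$ for all $k\ge0$.
\end{lemma}
\begin{proof}
We begin with curvature and concatenation. By (a), only the curvature at the ends of $e$ survives. Concatenations between the $\Phi a_i$ are the same as in $G$. A non-empty angle of $G$ cannot be concatenated with $\delta$, which lies at new vertices. If $f$ is the image of an empty angle, the concatenation terms of $\mu^1(f)$ are $(-1)^{|f|}\delta f-f\delta$. At a passage, $f$ has equal coefficients on the two half-edges if it is even, and opposite coefficients if it is odd. In both cases these terms cancel.

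Now consider a disk term on the left. By (b), its boundary runs along edges of $G$ and has corners only where the $a_i$ occur or the boundary closes up. An outer entry must contain a half-edge of $G$ strictly inside it, so it cannot be a $\delta$-entry. It follows that first-out and final-out terms correspond bijectively to those in $G$. An all-in term comes from an all-in term of $G$, together with a choice of a piece of its first side. The sum over the pieces is $\Phi$ of the empty angle. Weights and signs agree in all cases. For $k=0$ there are no disk terms, because the interior of an edge contains no loop.
\end{proof}

\subsection{The $A_\infty$-relations}
We use the following case of the construction of Bocklandt and van de Kreeke. Our discrete disks are their orbigons. The version for immersed disks is recalled in \cite[\S3.6]{K1}.

\begin{theorem}[{\cite[\S2]{BK}}]\label{th:BK}
Let $G$ be the $1$-skeleton of a simplicial triangulation of $S$, with one orientation chosen for each edge. Regard every vertex as a puncture, with weights in the maximal ideal of a complete local $\mathbb C$-algebra. Then the products of Definition~\ref{def:gtl} satisfy \eqref{eq:relations}.
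\end{theorem}

\begin{proposition}\label{prop:relations}
The products of $\Gtl_rG$ satisfy \eqref{eq:relations} for every graph $G$. Reversing the orientation of an edge amounts to a shift.
\end{proposition}
\begin{proof}
First let $G$ be as in Theorem~\ref{th:BK}, and take the weights to be independent variables. The relations are then identities with integer coefficients. Put $r_{v,j}=0$ for $v\notin M$ and $j\ge2$. By Lemma~\ref{lem:area}, the coefficient of each monomial in the weights at $M$ is a polynomial in the remaining variables $r_{v,1}$. We may therefore set these to $1$ and specialize to $B$.

Second, we admit both orientations. Put $\sigma(X)=0$ if $X$ has the chosen orientation and $\sigma(X)=1$ otherwise. Regard $X$ as the chosen edge shifted by $\sigma(X)$. On shifted objects, the products $(-1)^{\sigma(X_0)}\mu(a_k,\dots,a_1)$ satisfy \eqref{eq:relations}. For a half-edge $h$ of $X$, put $c(h)=\sigma(X)$ if $h$ is the head for the chosen orientation, and $c(h)=0$ otherwise. Multiply each angle from $h$ on $X$ to $h'$ on $X'$ by
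\[
(-1)^{\sigma(X')+c(h)+c(h')}.
\]
The values of $c$ at the two ends of $X$ add up to $\sigma(X)$. Hence, in the new basis, the empty angles are identified as prescribed, and the curvature, final-out and all-in terms have their original coefficients. Concatenation terms change by $(-1)^{\sigma(X_0)+\sigma(X_1)}$ and first-out terms by $(-1)^{\sigma(X_0)+\sigma(X_k)}$. These are exactly the changes in the parities of $a_1$ and $\gamma$. We have recovered Definition~\ref{def:gtl}.

Finally, any graph has a refinement which is a simplicial triangulation. The twisted products of the objects $\Phi(e)$ satisfy \eqref{eq:relations}, since by (b) only boundedly many $\delta$-entries occur. As $\Phi$ is injective, Lemma~\ref{lem:subdivision} gives the relations for $G$.
\end{proof}

\section{The category of walks}\label{sec:walks}
In this section, we collect all curves and arcs in a single deformation $\cW_r$. We then find both $\Gtl_r\cA$ and $\relFuk^\pre_r(S,M)$ inside it.

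\subsection{Construction}
An \textbf{open walk} is a path between punctures, with a local system, whose interior lies in $\Sigma$ and lifts to an embedded path in $\tilde\Sigma$ between two different ideal points. Here the ideal points are the lifts of the punctures. A \textbf{walk} is an open walk or a curve. The arcs of $\cA$ are open walks.

Finitely many walks are edge paths in a common graph $G$, where they define objects \eqref{eq:delta}. By Lemma~\ref{lem:subdivision}, refining $G$ gives inclusions of hom spaces which commute with the twisted products.

\begin{definition}
The \textbf{category of walks} $\cW_r$ has the walks as objects, hom spaces
\[
B\htensor\varinjlim_G\Hom_{\Gtl G}(X,Y),
\]
and the twisted products \eqref{eq:twisted}.
\end{definition}

\begin{lemma}\label{lem:converge}
The twisted products converge, and $\cW_r$ is a strictly unital deformation of an uncurved $A_\infty$-category $\cW$.
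\end{lemma}
\begin{proof}
Fix walks $X_0,\dots,X_k$ and input angles between them, and work modulo $\m^n$. The output of a disk term is empty, or is part of an input or of a $\delta$-entry. So only finitely many outputs occur. The corners at punctures come from the inputs, so Lemma~\ref{lem:area} applies.

By (b), the boundary of the disk consists of runs along $X_0,\dots,X_k$. A run along an open walk has bounded length. A run along a curve $X_i$ consists of $n_i\in\mathbb Z$ full circuits and a bounded remainder. Therefore
\[
\area(D)=-\sum_{X_i\text{ closed}}n_i\int_{X_i}\theta+O(1).
\]
In the exact setting the area is bounded and the sum is finite. In the Novikov setting, $\rho_i^{n_i}$ is $T^{-n_i\int_{X_i}\theta}$ times a unitary map. The term of $D$ then has valuation at least $\area(D)-O(1)$, so the terms are summable. In either case we may sum the relations of Proposition~\ref{prop:relations} over all insertions of $\delta$.

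It remains to show that the curvature is infinitesimal. By (a), it consists of the curvature at punctures and of disk terms with only $\delta$-entries. The latter vanish modulo $\m$ by Lemma~\ref{lem:tree}, because the boundary would lie in a single lift of the walk.
\end{proof}

\subsection{The local complex}
Suppose that two passages at a vertex, of walks $X$ and $Y$, either cross or are the same passage. Let $w_+^0,w_+^1,\dots$ be the non-empty angles from the incoming half-edge of $X$ to the two half-edges of $Y$, in order of increasing size. Define $w_-^j$ in the same way from the outgoing half-edge of $X$. Put $\epsilon=|w_+^0|=|w_-^0|$. The concatenation terms $(-1)^{|w|}\delta w-w\delta$ of $\mu^1(w)$ define the \textbf{local differential}
\begin{equation}\label{eq:local}
dw_\pm^j=(-1)^{\epsilon+j}w_\pm^{j+1}-w_\mp^{j+1}.
\end{equation}
Its kernel in level $j$ is spanned by $w_+^j+(-1)^{\epsilon+j}w_-^j$, which is a boundary exactly when $j\ge1$. Hence the cohomology of the local complex is spanned by
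\begin{equation}\label{eq:generator}
w_+^0+(-1)^\epsilon w_-^0.
\end{equation}
With local systems, the complex is tensored with the space of maps between the fibers.

\begin{proposition}\label{prop:arcs}
Subdivision defines a strict and quasi-fully faithful functor $\Phi:\Gtl_r\cA\to\cW_r$.
\end{proposition}
\begin{proof}
Strictness is Lemma~\ref{lem:subdivision}. Distinct arcs meet only at punctures, so $\Phi$ is bijective on their hom spaces. Now let an arc be subdivided into $e_1,\dots,e_s$. The cokernel of $\Phi$ on its endomorphisms consists of the local complexes at the $s-1$ passages and of the span of the $\id_{e_i}$ modulo their sum. By Lemma~\ref{lem:tree}, its differential has no disk terms modulo $\m$. By \eqref{eq:generator}, the $i$-th passage contributes the single class $z_i=u_+-u_-$. Finally $\mu^1(\id_{e_i})=z_i-z_{i-1}$, where $z_0=z_s=0$. The cokernel is therefore acyclic for each graph, and so is the direct limit.
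\end{proof}

\subsection{Products on transversal sequences}
We extend the notion of transversality verbatim to walks. For a transversal pair of walks, we identify a crossing $p$ with the element \eqref{eq:generator}. Let $\CF(X,Y)\subset\Hom_\cW(X,Y)$ be spanned by the crossings and, for open walks, the angles at common punctures, each tensored with the maps between the fibers.

\begin{proposition}\label{prop:transversal}
Let $X_0,\dots,X_N$ be a transversal sequence of walks, with $N\ge1$.
\begin{enumerate}
\item The product $\mu^N$ of $\cW_r$ preserves the spaces $B\htensor\CF$. Its components at crossings are given by \eqref{eq:count}. An input angle at a puncture serves as a corner of the disk and contributes no sign.
\item The inclusion $\CF(X_0,X_1)\subset\Hom_\cW(X_0,X_1)$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), we go through the terms of \eqref{eq:twisted}. The concatenations of a crossing with $\delta$ cancel by \eqref{eq:local}. Two crossings cannot be concatenated, because there are no triple points. There are no all-in terms, because $X_0$ and $X_N$ share no edge. A quadrant cannot be an outer entry, because none of the walks has a half-edge strictly inside it. A concatenation at a puncture, or a disk term with outer entry at a puncture, gives an angle at that puncture and so lies in $B\htensor\CF$.

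The remaining terms have a $\delta$-entry as outer entry. Such an entry lies at a crossing $p$ of $X_0$ and $X_N$, and the disk covers one of its two quadrants. By (b), the disk belongs to $\mathcal M(p_1,\dots,p_N,p)$. Conversely, every disk $D$ in this set gives exactly two terms. Let $\alpha$ be its corner at $p$, which leads from $X_N$ to $X_0$. There is a final-out term whose outer entry is the $\delta$-angle $\beta\alpha$ of $X_N$. There is also a first-out term whose outer entry is the $\delta$-angle $\alpha\gamma$ of $X_0$. Here $\beta$ and $\gamma$ are the two quadrants from $X_0$ to $X_N$. Apart from the coefficients of the inputs, the two terms add up to
\[
r_D\,\big(\beta+(-1)^{|p|}\gamma\big)\otimes\hol_D.
\]

We now determine the signs. The corner of $D$ at an input crossing $p_i$ is $w_+^0$ if $X_{i-1}$ is oriented clockwise, and $w_-^0$ otherwise. If $p_i$ is odd, then $X_{i-1}$ and $X_i$ are oriented the same way along $D$. So the coefficient in \eqref{eq:generator} is $-1$ exactly when $p_i$ is odd and $X_i$ is counterclockwise.

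If the output is even, then $\beta+\gamma=p$. Suppose it is odd. The quadrant $\beta$ starts on the side of $D$ which lies on $X_0$, so $\beta=w_+^0$ exactly when $X_0$ is counterclockwise. For odd $p$ this means that $X_N$ is clockwise. Thus $\beta-\gamma$ equals $p$ if $X_N$ is clockwise and $-p$ otherwise. The total sign is $(-1)^{\Abou(D)}$, which proves (1).

For (2), let $w$ be any angle at a crossing, and consider the disk terms of $\mu^1(w)$ modulo $\m$. Again none is all-in. If $w$ were the outer entry, the boundary would lie in a single lift of one walk, contradicting Lemma~\ref{lem:tree}. The other terms come in pairs as above, and each pair adds up to an element of $\CF$. So the quotient by $\CF$ is a sum of local complexes modulo their generators \eqref{eq:generator}. It is acyclic.
\end{proof}

\subsection{Curvature}
\begin{proposition}\label{prop:curvature}
Let $L$ be a curve whose multiple points are transverse double points. Then
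\[
\mu^0_L=w_L+\sum_D(-1)^{\Abou(D)}r_D\;p_D\otimes\hol_D.
\]
The sum runs over the teardrops of $L$ in $S$, that is, the disks with boundary on $L$ and a single corner $p_D$, which is a quadrant. The term $w_L$ is a flat endomorphism of $V$. At a point $x\in L$ it is the sum of $r_D\hol_D$ over the disks without corners bounded by $L$, with a marked boundary point over $x$.
\end{proposition}
\begin{proof}
By (a), only disk terms contribute. The first-out and final-out terms pair up at the double points as in the previous proof, with the two branches in the roles of $X_0$ and $X_N$. An all-in term on an edge $e$ is a disk without corners, with a marked side on $e$. Moving the mark to the next side conjugates the holonomy by parallel transport, so these terms form a flat endomorphism.
\end{proof}

We say that $L$ has \textbf{scalar curvature} if $\mu^0_L=w_L\id_L$ with $w_L\in\m$. By the proposition, this holds for embedded curves with local systems of rank one. It also holds, with $w_L=0$, for every curve whose lifts to the universal cover of $S$ are embedded lines, since such a curve has no contractible closed segment.

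\section{Strings and bands}\label{sec:bands}
In this section, we express every walk as a twisted complex of arcs of $\cA$. We work modulo $\m$ throughout, and equations between closed morphisms are meant in cohomology.

\subsection{Covering spaces}
Let $\Sigma'\to\Sigma$ be a covering. Lifts of walks, with the angles between the lifts as morphisms, form a category $\cW(\Sigma')$. The interior of a disk with $r_D\notin\m$ avoids $M$, so the disk lifts uniquely once one side is lifted. Therefore the projection $\cW(\Sigma')\to\cW$ is a strict functor. Lemma~\ref{lem:subdivision} and Proposition~\ref{prop:arcs} hold in $\Sigma'$ with the same proofs.

The lifted arcs of $\cA$ cut $\tilde\Sigma$ into \textbf{tiles}, whose dual graph is a tree. A finite connected union of tiles is a polygon with pairwise distinct ideal vertices. At an ideal point the half-edges are linearly ordered. There is one angle from a half-edge to each later half-edge, and none to an earlier one.

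\subsection{Open walks}
Let $P$ be a polygon made of tiles, and let $m\ne m'$ be two of its vertices. Let $e_0,\dots,e_s$ be the sides of $P$ met when going clockwise from $m$ to $m'$, oriented in that direction. With the interior angles $\alpha_i:e_{i-1}\to e_i$ they form a \textbf{string} from $m$ to $m'$:
\[
Z=(e_0\oplus\dots\oplus e_s,\ \alpha_1+\dots+\alpha_s).
\]

We need to control the scalars in isomorphisms. Let $Y$ be a string from $m$ to $m'$, or a lifted open walk from $m$ to $m'$ with trivial local system of rank one. Let $t$ be a lifted arc leaving $m$, far enough counterclockwise from $Y$. Let $t'$ be a lifted arc arriving at $m'$, far enough clockwise from $Y$. The angles at $m$ and $m'$ define closed even morphisms
\[
\tau_Y:Y\to t,\qquad\tau'_Y:t'\to Y.
\]
We call an isomorphism $\phi:Y_1\to Y_2$ between two such objects \textbf{normalized} if $\tau_{Y_2}\phi=\tau_{Y_1}$ and $\phi\tau'_{Y_1}=\tau'_{Y_2}$ for all sufficiently distant $t$ and $t'$. Composites, inverses and deck translates of normalized isomorphisms are normalized.

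\begin{lemma}\label{lem:strings}
Any two strings or lifted open walks from $m$ to $m'$ as above are related by a normalized isomorphism. In particular, every open walk is isomorphic in $\Tw\cW$ to a twisted complex of arcs of $\cA$.
\end{lemma}
\begin{proof}
First let $X$ be a walk from $m$ to $m'$ through the interior of $P$, and let $Z$ be the string above. Then $X,e_0,\dots,e_s$ bound an embedded disk. Call its two further corners $\alpha_0:X\to e_0$ and $\alpha_{s+1}:e_s\to X$. By Lemma~\ref{lem:subdivision} we may treat $X$ as a single edge.

The $\alpha_i$ cannot be concatenated, and none of them contains a side of the disk strictly inside. Their only products are thus all-in terms, which use all $s+2$ corners in cyclic order. It follows that $\alpha_0:X\to Z$ and $\alpha_{s+1}:Z\to X$ are closed, and that their twisted products are
\[
\mu^2(\alpha_{s+1},\alpha_0)=\id_X,\qquad\mu^2(\alpha_0,\alpha_{s+1})=\sum_i\id_{e_i}=\id_Z.
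\]
Concatenation gives $\tau_Z\alpha_0=\tau_X$ and $\alpha_{s+1}\tau'_Z=\tau'_X$. So $\alpha_0$ is a normalized isomorphism.

This relates every string to a walk. Any two walks from $m$ to $m'$ run through the interior of a common polygon $P$, so both are related to the same string.
\end{proof}

\subsection{Curves}
Let $L$ be a curve, $\tilde L$ a lift, and $g$ the deck transformation given by one circuit of $L$. We draw $\tilde L$ from west to east. The element $g$ translates along an axis in the dual tree. Choose a lifted arc $\tilde a$ which crosses this axis, and orient it from its southern end $m^-$ to its northern end $m^+$. Its image is an arc $a$ of $\cA$, up to shift.

The tiles along the axis between $\tilde a$ and $g\tilde a$ form a polygon. Let $Z$ be its string from $m^-$ to $gm^+$. It consists of $e_0=\tilde a$ and the northern sides $e_1,\dots,e_s$, see Figure~\ref{fig:band}. There are two closed even morphisms
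\[
\pr:Z\to\tilde a,\qquad\eta:Z\to g\tilde a.
\]
The first is the identity of $e_0$, and the second is the interior angle $e_s\to g\tilde a$ at $gm^+$. The linear order at the ideal points shows that they span $\Hom(Z,\tilde a)$ and $\Hom(Z,g\tilde a)$ in the lifted gentle algebra. This remains true when $L$ encircles a single puncture, in which case $g$ fixes $m^-$ or $m^+$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[->,thick] (0,0) node[below]{$m^-$} -- node[left]{$\tilde a=e_0$} (0,2) node[above left]{$m^+$};
\draw[->,thick] (0,2) -- node[above]{$e_1$} (1,2.5);
\draw[dotted,thick] (1,2.5) -- (2,2.5);
\draw[->,thick] (2,2.5) -- node[above]{$e_s$} (3,2);
\draw[->] (3,0) node[below]{$gm^-$} -- node[right]{$g\tilde a$} (3,2) node[above right]{$gm^+$};
\draw[dashed] (0,0) -- (1.5,-0.3) -- (3,0);
\draw[->] (3,2) ++(153:0.45) arc (153:270:0.45);
\node at (2.35,1.65) {$\eta$};
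\begin{scope}[shift={(7,0)}]
\draw[->] (-1,1) -- (4,1) node[right]{$\tilde L$};
\draw[->] (0,0) node[below]{$m^-$} -- (0,2) node[above]{$m^+$};
\draw[->] (3,0) node[below]{$gm^-$} -- (3,2) node[above]{$gm^+$};
\draw[line width=1.8pt] (0,0) -- (0,1) -- node[above]{$\tilde b$} (3,1) -- (3,1.9);
\node[left] at (0,1.55) {$\tilde c$};
\node[right] at (3,0.45) {$g\tilde c$};
\end{scope}
\end{tikzpicture}
\caption{The string $Z$, and the walks used in Proposition~\ref{prop:bands}.}
\label{fig:band}
\end{figure}

\begin{definition}
The \textbf{band object} of $L$ is the twisted complex
\[
\Band(L)=\Cone\big(\pr\otimes\id-\eta\otimes\rho:\ Z\otimes V\longrightarrow a\otimes V\big)[-1]\ \in\Tw\Gtl\cA,
\]
where $V$ now denotes a fiber of the local system.
\end{definition}

This is a closed chain of arcs approximating $L$, with the holonomy inserted at one connection, as in \cite{HKK} and \cite[\S5.1]{K1}. One of the connections is an identity, which makes the twisted differential triangular.

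\begin{proposition}\label{prop:bands}
Every curve $L$ is isomorphic in $\Tw\cW$ to $\Phi\Band(L)$. In particular, curves which are homotopic in $\Sigma$ and have conjugate holonomies are isomorphic in $\cW$.
\end{proposition}
\begin{proof}
We first write $L$ as a cone of two open walks, and then replace these by $Z$ and $a$.

\emph{Step 1: two open walks.} The curve $L$ lifts to an embedded essential circle in the annulus $\tilde\Sigma/\langle g\rangle$. This circle is isotopic to the image of the axis, which crosses the image of $\tilde a$ once. Hence that arc is isotopic to a walk $c$ which crosses $L$ exactly once. The crossing divides $c$ into a southern part $c^-$ and a northern part $c^+$. Let $b$ be the walk which follows $c^-$, then one circuit of $L$, then $c^+$. It has an embedded lift $\tilde b$ from $m^-$ to $gm^+$. We give $b$ and $c$ the constant local system $V$.

In the annulus, consider the morphisms between $L$, $b$ and $c$ which are spanned by the empty angles and the angles away from the punctures. They have no disk terms by Lemma~\ref{lem:tree}, since the lifts of $L$ and of the interior of $c$ form a tree. They therefore form a dg category, with concatenation as composition and with differential $\delta f-f\delta$ on even morphisms.

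\emph{Step 2: an exact triangle.} Number the southern, eastern, northern and western half-edges at the crossing $1,2,3,4$. Let $u_{ij}$ be the shortest angle from $i$ to $j$. Trivialize the local system of $L$ away from the crossing. The twisted differentials at the crossing are
\[
\delta_c=u_{13}+u_{31},\qquad\delta_b=u_{12}+u_{21}+u_{43}+u_{34},\qquad\delta_L=u_{42}\rho+u_{24}\rho^{-1}.
\]
Define even morphisms $f_0,f_1:b\to c$ and $j:L\to b$ by
\[
f_0=\id_{c^-}+u_{23},\qquad f_1=\id_{c^+}+u_{41},\qquad j=\id_L+u_{23}\rho^{-1}+u_{41}\rho,
\]
where each identity is the sum of the identities of the edges concerned. These maps commute with $\delta$ away from the crossing. At the crossing we find
\begin{gather*}
\delta_cf_0=u_{13}+u_{21}=f_0\delta_b,\qquad\delta_cf_1=u_{31}+u_{43}=f_1\delta_b,\\
\delta_bj=u_{21}+u_{43}+u_{24}\rho^{-1}+u_{42}\rho=j\delta_L.
\end{gather*}
So all three are closed. The morphism $f=f_0-\rho f_1$ satisfies $fj=0$. Let $\pi:b\to L$ be the projection to the edges of $L$, and let $\sigma=\id_{c^-}-\rho^{-1}\id_{c^+}:c\to b$. Then
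\[
\pi j=\id,\qquad f\sigma=\id,\qquad j\pi+\sigma f=\id.
\]
Thus $L\to b\to c$ is a sequence of closed morphisms which is split exact after forgetting the differential. It follows that $L\cong\Cone(f)[-1]$.

\emph{Step 3: identifying the cone.} The morphisms $f_0$ and $f_1$ do not involve $V$, and they lift to $f_0:\tilde b\to\tilde c$ and $f_1:\tilde b\to g\tilde c$. We claim that
\[
\tau_{\tilde c}f_0=\tau_{\tilde b},\qquad f_1\tau'_{\tilde b}=\tau'_{g\tilde c}.
\]
The right-hand sides are the concatenations with the identities, so we must exclude disk terms. After the corner $u_{23}$, the boundary of a disk runs north along $\tilde c$ and never reaches $m^-$. Coming from $gm^+$, a boundary along $\tilde b$ leaves the crossing through the half-edge $4$, whereas it would have to arrive through $4$ to use the corner $u_{41}$. This proves the claim.

By Lemma~\ref{lem:strings} there are normalized isomorphisms $\tilde b\cong Z$ and $\tilde c\cong\tilde a$. For $g\tilde c\cong g\tilde a$ we use the translate of the latter. They turn $f_0$ and $f_1$ into multiples $\kappa_0\pr$ and $\kappa_1\eta$. We have $\tau_{\tilde a}\pr=\tau_Z$ and $\eta\tau'_Z=\tau'_{g\tilde a}$ by concatenation. The claim therefore gives $\kappa_0\tau_Z=\tau_Z$ and $\kappa_1\tau'_{g\tilde a}=\tau'_{g\tilde a}$. Both classes are nonzero, since they span their hom complexes in the lifted gentle algebra. Hence $\kappa_0=\kappa_1=1$. Projecting to $\Sigma$ turns $f$ into $\pr\otimes\id-\eta\otimes\rho$, as required.
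\end{proof}

\begin{remark}
Every nontrivial homotopy class which does not encircle a single puncture is represented by an exact curve. Indeed, both ends of its annulus then contain infinitely many tiles and have infinite area. As an embedded essential circle moves through the annulus, the integral of $\theta$ over it takes every real value. So all band objects of these classes occur in Proposition~\ref{prop:bands}, with arbitrary holonomy.
\end{remark}

\section{Main result}\label{sec:main}
In this section, we combine the disk count of Section~\ref{sec:walks} with the generation statements of Section~\ref{sec:bands}. We then specialize to minimal models and show that the outcome does not depend on the non-transversal products.

\subsection{The comparison}
\begin{theorem}\label{th:main}
Let $(S,M)$ be a punctured surface, $\cA$ a full arc system with [NMD], and $r$ a deformation parameter. The following hold in both the exact and the Novikov setting.
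\begin{enumerate}
\item The strict functor $\Phi:\Tw\Gtl_r\cA\to\Tw\cW_r$ is a quasi-equivalence.
\item There is a strictly unital deformation $\relFuk_r(S,M)$ whose objects are all curves, and whose hom spaces and products on transversal sequences equal those of $\relFuk^\pre_r(S,M)$. Its curvature is that of $\cW_r$.
\item There is a quasi-fully faithful functor of deformations
\[
\relFuk_r(S,M)\longrightarrow\Tw\Gtl_r\cA,\qquad L\longmapsto\Band(L).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The functor $\Phi$ is quasi-fully faithful by Proposition~\ref{prop:arcs}. Its essential image is closed under shifts and cones, and it contains every walk by Lemma~\ref{lem:strings} and Proposition~\ref{prop:bands}. This proves (1).

For (2), apply Lemma~\ref{lem:transfer} to the full subcategory of curves in $\cW_r$. For a transversal pair take $H=\CF$, which is allowed by Proposition~\ref{prop:transversal}(2). For any other pair take $H$ to be the whole hom complex. Then $B\htensor H$ contains the units and the curvatures. Consecutive subsequences of a transversal sequence are transversal, so Proposition~\ref{prop:transversal}(1) verifies the last hypothesis of the lemma. The transferred products on transversal sequences are therefore given by \eqref{eq:count}.

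For (3), invert $\Phi$ by Lemma~\ref{lem:invert}, choosing $L'=\Band(L)$ for every curve. Compose the result with the functor $\relFuk_r(S,M)\to\cW_r$ of Lemma~\ref{lem:transfer}.
\end{proof}

For the standard deformation, (2) is the defining property of a relative Fukaya category in \cite[\S4.4]{K1}. So the band objects form a relative Fukaya category, up to quasi-isomorphism. Statement (1), together with Proposition~\ref{prop:transversal}, is the corresponding result for the wrapped category.

\subsection{Minimal models}
\begin{definition}
A family of curves is \textbf{taut} if all multiple points of its union are transverse double points, and any two different lifts of its members to $\tilde\Sigma$ meet at most once.
\end{definition}

\begin{corollary}\label{cor:minimal}
Let $\cL$ be a taut family. The full subcategory of $\Tw\Gtl_r\cA$ on the objects $\Band(L)$, $L\in\cL$, has a minimal model whose transversal part equals $\relFuk^\pre_r(S,M)|_\cL$.
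\end{corollary}
\begin{proof}
The boundary of a disk term of $\mu^1$ lies in at most two lifts, whose union is a tree. By Lemma~\ref{lem:tree}, the differential modulo $\m$ has only concatenation terms. In particular, it vanishes on the spaces $\CF$.

In $\Hom_\cW(L,L)$, consider the span of the flat endomorphisms and the generators \eqref{eq:generator} at the double points. It consists of cocycles. It injects into cohomology, because no concatenation with $\delta$ is an empty angle or a single quadrant. Extend it to a space $H$ of representatives for the cohomology. By Proposition~\ref{prop:curvature}, the curvature lies in $B\htensor H$. The proof of Theorem~\ref{th:main} goes through with this choice and produces a minimal model.
\end{proof}

\begin{remark}
We explain why the corollary contains the main theorem of \cite{K1}. Let $\cA$ be any dimer, and draw its zigzag curves as exact curves as in \cite[\S4.5]{K1}.

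These curves cut $S$ into regions around the punctures and regions inside the polygons of $\cA$. Every segment between crossings borders a region of the first kind, and every region of the second kind has at least three corners. An embedded disk in $\tilde\Sigma$ bounded by lifted zigzag curves must therefore be a single region of the second kind. So the lifts bound no embedded disks with fewer than three corners, and the family is taut.

The zigzag complex of \cite{K1} is isomorphic to $\Band(L)$, where $\rho$ is the product of its signs. Indeed, the axis of $g$ crosses the arcs $c_0=\tilde a,c_1,\dots,c_n=g\tilde a$ of the lifted zigzag path. With the small angles they form a complex
\[
Z'=(c_0\to c_1\leftarrow c_2\to\dots\leftarrow c_n).
\]
The zigzag complex is the kernel of the split surjection $\pr_0-\rho\,\pr_n:Z'\to a$. The computation of Lemma~\ref{lem:strings} identifies each piece $(c_{2i-1}\leftarrow c_{2i})$ with the string formed by the other sides of its tile. By concatenation, these identifications turn the arrows $c_{2i}\to c_{2i+1}$ into the connecting angles of $Z$, and $\pr_n$ into $\eta$. Non-adjacent pieces of $Z$ have no morphisms between them. Hence $Z'\cong Z$, compatibly with the two maps to $a$.
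\end{remark}

\subsection{Independence of the model}
A curve is \textbf{in general position} to a finite set of curves if appending it to any transversal sequence from that set gives a transversal sequence.

\begin{definition}\label{def:model}
Let $\cL$ be a set of curves with scalar curvature. A \textbf{model} on $\cL$ is a strictly unital deformation $\cD_r$ with objects $\cL$ such that
\begin{enumerate}
\item its hom spaces and products on transversal sequences are those of $\relFuk_r^\pre(S,M)$,
\item the curvature of $L$ is $w_L\id_L$,
\item for every $L\in\cL$ and every finite subset of $\cL$, there is a curve $L'\in\cL$ in general position to that subset which is isomorphic to $L$ in $\cD$, and is homotopic to $L$ in $\Sigma$ with conjugate holonomy.
\end{enumerate}
\end{definition}

Condition (3) expresses invariance under small Hamiltonian perturbations. Condition (2) does not follow from the others, since one can add a fixed multiple of the identity to every curvature. By Proposition~\ref{prop:bands}, the restriction of $\relFuk_r(S,M)$ to the embedded curves of rank one is a model.

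\begin{theorem}\label{th:unique}
Every model $\cD_r$ on $\cL$ has a quasi-fully faithful functor to $\Tw\Gtl_r\cA$ which sends $L$ to $\Band(L)$. Any two models on $\cL$ are quasi-isomorphic.
\end{theorem}
\begin{proof}
Let $\cC_r$ be the full subcategory of $\cW_r$ on $\cL$. We show that $\cC_r$ and $\cD_r$ are localizations of the same directed category. By Proposition~\ref{prop:bands}, the curves $L$ and $L'$ in condition (3) are isomorphic in $\cC$ as well.

\emph{Step 1: the directed category.} We build a poset in countably many stages, starting from the empty set. At each stage we adjoin the pairs $x=(E,L_x)$, where $E$ is a finite downward closed subset of the previous stage and $L_x\in\cL$ is in general position to the curves of $E$. The elements below $x$ are those of $E$. Every chain in this poset gives a transversal sequence.

Let $\cO_r$ have the elements of the poset as objects. Its hom space from $x$ to $y$ is $B\htensor\CF(L_x,L_y)$ if $x<y$, is $B\,\id$ if $x=y$, and is zero otherwise. Its products are given by \eqref{eq:count}, strict unitality and the curvatures $w_L\id$. By Definition~\ref{def:model} and Proposition~\ref{prop:transversal}, it is a deformation with strict functors to $\cD_r$ and $\cC_r$. Both are quasi-isomorphisms on the hom spaces with $x<y$.

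\emph{Step 2: the isomorphisms.} Let $I$ be the set of closed even morphisms $u:x\to y$ in $\cO$, with $x<y$, which become isomorphisms in $\HH\cD$. We claim that they become isomorphisms in $\HH\cC$. Any test object $L$ is isomorphic in both categories to a curve $L'$ in general position to $L_x$ and $L_y$. Composition with $u$ is the same map $\CF(L',L_x)\to\CF(L',L_y)$ in both categories, and it is a quasi-isomorphism. The Yoneda lemma proves the claim.

\emph{Step 3: localization.} For each of the three deformations, we form the quotient by the objects $\Cone(u)$, $u\in I$, using the formulas of \cite{LO}. The hom space from $x$ to $y$ is the completion of
\[
\bigoplus_{k\ge0}\ \bigoplus_{Z_1,\dots,Z_k}\Hom(Z_k,y)[1]\otimes\dots\otimes\Hom(Z_1,Z_2)[1]\otimes\Hom(x,Z_1),
\]
where the $Z_i$ run over these cones. For $n\geq2$, the product $\mu^n$ applies one product of twisted complexes to a consecutive block of factors which meets all $n$ inputs. The product $\mu^1$ applies it to any consecutive block. In the curved case this includes the empty blocks between two factors, which insert the curvature of a cone. The curvature of $x$ is unchanged. The relations \eqref{eq:relations} for these operations are sums of the relations for twisted complexes, so the quotients are deformations. We obtain strict functors
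\begin{equation}\label{eq:zigzag}
\cD_r\longrightarrow\cD_r/I\longleftarrow\cO_r/I\longrightarrow\cC_r/I\longleftarrow\cC_r.
\end{equation}
Modulo $\m$, the elements of $I$ are invertible in the cohomology of each quotient. Moreover, if $\Hom(Z,y)$ is acyclic for all cones $Z$ by which we divide, then the filtration by $k$ shows that the cohomology of $\Hom(x,y)$ is unchanged. In particular, the two outer functors in \eqref{eq:zigzag} are quasi-isomorphisms.

\emph{Step 4: the inner functors.} They are surjective on objects. Consider a class $\xi:x\to y$ in $\HH(\cO/I)$. It involves only a finite subset $I_0\subset I$. Choose a finite downward closed set $E$ which contains $x$, $y$ and the sources and targets of $I_0$. By condition (3), there is an element $y'$ above $E$ and a morphism $u:y\to y'$ in $I$.

For all $z\in E$, the complex $\Hom_\cO(z,y')$ computes the morphisms in $\cD$. Hence $\Hom(Z,y')$ is acyclic for the cones $Z$ of $I_0$, and $u\xi$ comes from a class $\zeta\in\HH\Hom_\cO(x,y')$. If $\xi$ maps to zero in $\HH\cD$, then so does $\zeta$. This forces $\zeta=0$ and $\xi=0$. Conversely, every class $L_x\to L_y$ in $\HH\cD$ has the form $u^{-1}\zeta$ for such $u$ and $\zeta$. So $\cO/I\to\cD/I$ is quasi-fully faithful. By Step 2, the same argument applies to $\cC$.

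All functors in \eqref{eq:zigzag} are thus strict quasi-equivalences. By Lemma~\ref{lem:invert}, there are quasi-isomorphisms between $\cD_r$ and $\cC_r$ in both directions which are the identity on objects. Both statements now follow, using the inverse of $\Phi$ from the proof of Theorem~\ref{th:main}.
\end{proof}

\appendix
\section{Discussion}\label{sec:discussion}
In this section, we record the sources of the ideas used above and compare the results with recent work.

\subsection{Relation to the literature}
\paragraph*{Van de Kreeke}
The paper \cite{K1} is the closest earlier work and poses the problem solved here. The twisted differential \eqref{eq:delta} is its complementary angle trick, applied at vertices of weight $1$. The $A_\infty$-relations on which everything rests are due to Bocklandt and van de Kreeke \cite{BK}.

\paragraph*{Bocklandt--Abouzaid and Haiden--Katzarkov--Kontsevich}
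The undeformed gentle algebra, its relation to the wrapped Fukaya category, and the string and band objects come from \cite{Bo,HKK}. The isomorphism in Lemma~\ref{lem:strings} is the usual polygon relation of these papers. The triangle in Proposition~\ref{prop:bands} is a form of Seidel's exact triangle for a Dehn twist \cite{Se2}.

\paragraph*{Haiden--Katzarkov--Simpson}
Objects of a Fukaya category supported on graphs appear in \cite{HKS}. Haiden \cite{Ha} uses non-triangular twisted complexes over a curved deformation which counts disks covering punctures. The local complexes \eqref{eq:local} are hom complexes of matrix factorizations of a power of one variable, a local model which also underlies the work of Dyckerhoff and Kapranov \cite{DK}.

\paragraph*{Mamaev}
For graded surfaces with non-empty boundary, Mamaev \cite{Ma} constructs a Fukaya category of immersed curves with bounding cochains and dg coefficients. He embeds the category of an arc system into it and leaves open whether the arcs generate. His arcs end on the boundary and have no curvature, as in the relative wrapped categories of Evans and Lekili \cite{EL}. In our setting the surface is closed, and the arcs end on the divisor and are curved. We do not address his question for dg coefficients or for curves which are obstructed in $\Sigma$. Lekili \cite{Le} computes the endomorphism algebra of a single immersed curve from its Gauss word and the polygons it bounds.

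\paragraph*{Borman--El Alami--Sheridan and Rabah}
For a class of monotone pairs of any dimension, the wrapped Fukaya category of the divisor complement can be deformed by a Maurer--Cartan element in symplectic cochains \cite{BES}. Rabah \cite{Ra} proves the conjecture of \cite{BES} that the compact part of this deformation is the relative Fukaya category. Theorem~\ref{th:main} is a statement of the same shape for the explicit deformation $\Gtl_r\cA$, in every genus.

\paragraph*{Efimov}
Without deformation, Efimov \cite{Ef} proved that $A_\infty$-pre-categories determine $A_\infty$-categories up to quasi-equivalence. Our proof of Theorem~\ref{th:unique} adapts to curved deformations the localization method of Abouzaid and Seidel, as used in \cite{GPS}.

\subsection{What is not proved}
We use the combinatorial definition of the relative Fukaya category, as \cite{K1} does. Theorem~\ref{th:unique} applies to a pseudoholomorphic construction such as \cite{PS} once it is presented as a model in the sense of Definition~\ref{def:model}. We do not carry out this analytic verification. For curves with non-scalar curvature, Theorem~\ref{th:main} holds, but we do not claim that the transversal products determine the category. Finally, the non-transversal products are explicit in $\cW_r$, but we do not derive closed formulas for them in a minimal model, as \cite{K1} does for zigzag curves.

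\end{document}
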